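\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[noadjust]{cite}

\newcommand{\fq}{{\mathbb F}_{q}}
\newcommand{\fp}{{\mathbb F}_{p}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\PG}{{\rm PG}}
\newcommand{\ee}{{\rm e}}
\newcommand{\ii}{{\rm i}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}
\title{A converse to the Solomon--Stiffler construction and the Griesmer defect of optimal linear codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Deleting subspaces from $s$ copies of a simplex code gives a Griesmer code whenever the digits of the minimum distance satisfy Belov's condition. We prove a quantitative converse, in the form of a new lower bound on the length of an arbitrary $[n,k,d]$ linear code over $\fq$. Fix $q$ and $s=\lceil d/q^{k-1}\rceil$. If Belov's condition fails by $\beta$, then the Griesmer defect of every code is exponential in $\beta$, up to corrections for $\log k$ and for long runs of digits. Complements of unions of intersecting subspaces attain this growth up to a constant factor in the exponent. As a consequence, for almost all $d$ the smallest possible defect is $q^{\Theta(k/s)}$, where the implied constants depend only on the characteristic. For every real $\lambda>0$ and $d=\lceil\lambda q^{k-1}\rceil$, the smallest defect is either eventually zero or exponential in $k$, and we determine which case occurs. The order $q^{\Theta(k/s)}$ is also obtained when $k/s$ is large and fixed and $q$ tends to infinity.
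\end{abstract}

\section{Introduction}

Throughout, $q$ is a power of a prime $p$, and an $[n,k,d]$ code is a linear code over $\fq$ of length $n$, dimension $k$ and minimum distance $d$. The central problem on optimal linear codes is to find the least length $n_q(k,d)$ of such a code. The Griesmer bound \cite{Gr,SS} states that
\[n_q(k,d)\ge g(k,d):=\sum_{i=0}^{k-1}\Big\lceil\frac{d}{q^i}\Big\rceil .\]
The difference $n-g(k,d)$ is the Griesmer defect of a code, and codes of defect zero are Griesmer codes. The problem is therefore to determine
\[\delta(k,d):=n_q(k,d)-g(k,d).\]

Most known families with small defect are obtained by deleting subspaces from copies of the simplex code. Write
\begin{equation}\label{digits}
\frac{d}{q^{k-1}}=s-\mu,\qquad s=\Big\lceil\frac{d}{q^{k-1}}\Big\rceil,\qquad \mu=\sum_{i=1}^{\sigma}q^{-c_i},
\end{equation}
where $1\le c_1\le\cdots\le c_\sigma\le k-1$ and no value occurs more than $q-1$ times. Thus $\sigma$ is the sum of the base-$q$ digits of $\mu$. Solomon and Stiffler \cite{SS} deleted subspaces of codimensions $c_1,\ldots,c_\sigma$ from $s$ copies of $\PG(k-1,q)$. By the work of Belov, Logachev and Sandimirov \cite{BLS} (see \cite{Hi} for general $q$), this can be done exactly when
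\begin{equation}\label{belov}
\sigma\le s\qquad\mbox{or}\qquad \beta:=k-(c_1+\cdots+c_{s+1})\le 0 ,
\end{equation}
and then $\delta(k,d)=0$. When \eqref{belov} fails, the subspaces are forced to overlap. Hyun, Lee and Lee \cite{HLL} for $q=2$, and Hu, Xu, Li, Zeng, Wang and Tang \cite{Hu} for all $q$, deleted unions of overlapping coordinate subspaces, that is, simplicial complexes; see also \cite{WCW}. The defect of these codes grows exponentially with the dimension of the overlap. Their optimality is proved by means of the Griesmer bound, and hence only for very small overlaps.

Much less is known in the opposite direction. For fixed $q$ and $k$ the defect $\delta(k,d)$ vanishes for all large $d$ \cite{BM}. Classification theorems such as \cite{He,Ha} exclude Griesmer codes for many parameters, which gives $\delta(k,d)\ge1$. The growth of the defect with $q$ was studied in \cite{LR}. Recent theorems on the least eigenvalue of a graph \cite{JMTZ} imply large defects for projective codes, but they do not apply to codes with repeated coordinates, and so to no code with $d>q^{k-1}$. This leaves the following question.

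\emph{Question}: When Belov's condition fails, is the large defect of the known constructions unavoidable, and what is the order of magnitude of $\delta(k,d)$?

Our answer is Theorem \ref{main}. Let $\Lambda_i$ be the set of all sums of at most $i$ terms from $\{1,q^{-1},q^{-2},\ldots\}$, with repetitions allowed, so that $\Lambda_0=\{0\}$. Let $\rho_i$ be the distance from $\mu$ to $\Lambda_i$. We prove that every $[n,k,d]$ code satisfies
\[(q-1)\big(n-g(k,d)\big)+\sigma\ \ge\ c\,\big(q^k\rho_0\rho_1\cdots\rho_s\big)^{1/(Cs)},\]
where $C$ depends only on $p$, and $c>0$ only on $q$ and $s$. Unless $\mu$ has a long run of digits $q-1$, the number $\rho_i$ is close to $q^{-c_{i+1}}$ on a logarithmic scale, and the product in parentheses is close to $q^\beta$. So Belov's quantity $\beta$, which comes from one construction, controls the length of all linear codes. For almost all $d$ with a given $s$ we deduce that $\log_q\delta(k,d)$ lies between $k/(3Cs)$ and $k/(s+1)+1$. In particular, the order $1/s$ of the exponent in our bound is best possible. No assumption is made on the weights of the code or on the multiplicities of its coordinates.

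The proof regards a code as an integer-valued positive definite function. Its main ingredient is Proposition \ref{flat}: if the defect is small and the powers of this function have no large Fourier coefficients, then its value distribution is too close to Gaussian to be supported on the integers. The large coefficients that must therefore exist are converted into subspaces by the polynomial Freiman--Ruzsa theorem \cite{GGMT1,GGMT2}.

Section \ref{sec2} sets up the notation and the auxiliary lemmas. Section \ref{sec3} proves Proposition \ref{flat}, and Section \ref{sec4} derives the lower bounds. Section \ref{sec5} gives the constructions and the two-sided estimates. Earlier results are compared with ours in Section \ref{sec6}, and Section \ref{sec7} lists what remains open.

\section{Preliminaries}\label{sec2}

We write $[j]=\{1,\ldots,j\}$, and $\|y\|$ denotes the distance from a real number $y$ to $\Z$. Each $\Lambda_i$ is compact. A number in $[0,1]$ lies in $\Lambda_i$ if and only if it has a terminating base-$q$ expansion with digit sum at most $i$.

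\subsection{Positive Definite Functions}

Let $A$ be a finite abelian group and let $\widehat A$ be its character group, written additively. The average over a set $W$ is denoted by $\E_W$, and $\E=\E_A$. For $Y:A\to\mathbb R$ put $\widehat Y(\xi)=\E\,Y\overline{\xi}$, so that $Y=\sum_\xi\widehat Y(\xi)\xi$. Sums and convolutions on $\widehat A$ are taken with counting measure.

A real function $Y$ is \emph{positive definite} if $\widehat Y\ge0$. In that case $Y$ and $\widehat Y$ are even, and $|Y|\le Y(0)=\sum\widehat Y$. Products of positive definite functions and their restrictions to subgroups are positive definite. Since $\E_{x+W}Y=\sum_{\xi\in W^\perp}\widehat Y(\xi)\xi(x)$, we have
\begin{equation}\label{mono}
\E_{x+W}Y\le\E_WY\le\E_{W'}Y\qquad\mbox{for subgroups }W'\subseteq W\mbox{ and }x\in A.
\end{equation}
If $f$ is integer-valued with variance $v$, then
\begin{equation}\label{int}
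\|\E f\|\le\E|f-\E f|\le\E_{x,y}|f(x)-f(y)|\le\E_{x,y}(f(x)-f(y))^2=2v.
\end{equation}

Fix a positive integer $s$. We call $f:A\to\Z$ \emph{admissible} if it is positive definite and $f(x)\le s$ for all $x\ne0$. Restrictions to subgroups remain admissible. For admissible $f$ we use the notation
\begin{equation}\label{notation}
H=f(0)+s+1,\quad X=f-\E f,\quad v=\E X^2,\quad M_j=\E X^j,\quad u_j=\widehat{X^j},\quad u=u_1 .
\end{equation}
Then $X$ is positive definite, $X\le s$ away from $0$, $X(0)\le H$ and $u(0)=0$. The function $u_j$ is the $j$-fold convolution of $u$, and $u_0$ is the indicator of $\{0\}$.

\subsection{The Function of a Linear Code}

A function $f$ on $\fq^k$ is \emph{homogeneous} if $f(\alpha x)=f(x)$ for all $\alpha\in\fq^*$. Summing the terms of $g(k,d)$ with the help of \eqref{digits} gives the standard formula
\begin{equation}\label{gformula}
(q-1)g(k,d)=qd-s+\sigma .
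\end{equation}

\begin{lem}\label{code}
Let $\C$ be an $[n,k,d]$ code without zero coordinates. There is a homogeneous admissible function $f$ on $\fq^k$ with $\E f=\mu$ and $f(0)=(q-1)(n-g(k,d))+\sigma$.
\end{lem}
\begin{proof}
Let $y_1,\ldots,y_n$ be the columns of a generator matrix. For $x\neq0$ let $f(x)$ be $s$ minus the number of columns proportional to $x$, and put $f(0)=s+(q-1)n-qd$. By \eqref{gformula} this is the stated value. Let $\chi$ be a nontrivial additive character of $\fq$. Identify $a\in\fq^k$ with the character $x\mapsto\chi(a\cdot x)$, and let $wt(a)$ be the weight of the codeword $(a\cdot y_i)_i$. We have $\sum_i\sum_{\alpha\ne0}\chi(\alpha a\cdot y_i)=(q-1)n-q\,wt(a)$. Hence $\widehat f(0)=s-d/q^{k-1}=\mu$, and $\widehat f(a)=(wt(a)-d)/q^{k-1}\ge0$ for $a\ne0$.
\end{proof}

\subsection{Auxiliary Lemmas}

Admissible functions are not uniformly bounded below. The first lemma compensates for this.

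\begin{lem}\label{moment}
Let $f$ be admissible, let $Y$ be $f$ or $X$, and let $\psi$ be positive definite. For every $J\ge1$,
\[\E\,\psi^2Y^J\le2s^J\,\E\psi^2+2\psi(0)^2H^{J+1}/|A| .\]
\end{lem}
\begin{proof}
For odd $J$ we have $Y^J\le s^J$ away from $0$, and the claim follows. For even $J$ and real $y\le s$ we have $(y+s)(y^J-s^J)\le0$, so $y^{J+1}+sy^J\le2s^{J+1}$. Apply this to $y=Y(x)$ for $x\neq 0$, multiply by $\psi(x)^2$ and average. The point $0$ contributes at most $2\psi(0)^2H^{J+1}/|A|$. Finally, $\E\,\psi^2Y^{J+1}\ge0$ by positive definiteness.
\end{proof}

The next lemma combines two known results. The first is the Balog--Szemer\'edi--Gowers theorem \cite[Section 2.5]{TV}. Under the hypothesis below, it gives $B'\subseteq B$ with $|B'|\ge K^{-O(1)}|B|$ and $|B'+B'|\le K^{O(1)}|B'|$. The second is the theorem of Gowers, Green, Manners and Tao \cite[Theorem 1.1]{GGMT2}. It says that a subset $B'$ of a finite $\fp$-space with $|B'+B'|\le K'|B'|$ is covered by $(2K')^{O(p^3)}$ cosets of a subgroup of size at most $|B'|$.

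\begin{lem}[\cite{TV,GGMT2}]\label{pfr}
There is $C_0=C_0(p)$ with the following property. Let $K\ge2$, and let $B$ be a nonempty subset of a finite $\fp$-space in which $x_1+x_2=x_3+x_4$ has at least $|B|^3/K$ solutions. Then some coset of a subgroup $W$ with $|W|\le|B|$ contains at least $K^{-C_0}|B|$ elements of $B$.
\end{lem}

We use it to locate the rare values of a function with small variance.

\begin{lem}\label{zoom}
Let $f$ be admissible on a finite $\fp$-space $A$, with $0<v\le1/8$. Let $i$ be the integer nearest to $\E f$, and let $B=\{x:f(x)\ne i\}$. Suppose that a real function $Z$ supported on $B$ and a number $K\ge2$ satisfy
\[\E Z^2\le Kv,\qquad\E Z^4\le Kv,\qquad\sum|\widehat Z|^4\ge v^3/K .\]
Then there is a subgroup $W$ with $|W|\ge K^{-C_1}v|A|$ and $\E_WX^2\ge K^{-C_1}$, where $C_1=8C_0+2$.
\end{lem}
\begin{proof}
By \eqref{int} we have $X^2\ge9/16$ on $B$, so $|B|\le2v|A|$. Let $\tau|A|^3$ be the number of solutions of $x_1+x_2=x_3+x_4$ in $B$. The sum $\sum|\widehat Z|^4$ is the average of $Z(x_1)\cdots Z(x_4)$ over all solutions in $A$. By the Cauchy--Schwarz inequality,
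\[\frac{v^6}{K^2}\le\tau\sum|\widehat{Z^2}|^4\le\tau\,(\E Z^2)^2\,\E Z^4\le\tau K^3v^3 .\]
Thus $\tau\ge v^3/K^5$. It follows that $\tau|A|^3\ge|B|^3/K^8$. Since $\tau|A|^3\le|B|^3$, it also follows that $|B|\ge K^{-2}v|A|$. Lemma \ref{pfr} gives a subgroup $W$ with $|W|\ge K^{-8C_0}|B|$, and a coset of $W$ in which $B$ has density at least $K^{-8C_0}$. Now apply \eqref{mono} to $X^2$.
\end{proof}

The last lemma is an approximate form of the usual proof of the Griesmer bound by residual codes. It is the only place in the proof of the lower bound where the digits of $\mu$ enter. We write $v(W)$ for the variance of $f$ on $W$.

\begin{lem}\label{robust}
Let $f:\fq^k\to\Z$ be homogeneous and positive definite with $\E f=\mu\in[0,1)$. Let $i\ge0$ be an integer, and let $W$ be an additive subgroup with $\E_Wf\le i+1/2$. Then $\rho_i\le C_2\,v(W)$, where $C_2$ depends only on $q$ and $i$.
\end{lem}
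\begin{proof}
The Fourier coefficients of $f|_W$ are the sums of $\widehat f$ over the cosets of $W^\perp$. Hence $\sum_{\xi\notin W^\perp}\widehat f(\xi)^2\le v(W)$. The set $S=\bigcap_{\alpha\in\fq^*}\alpha W^\perp$ is an $\fq$-subspace. Put $F=\sum_{\xi\in S}\widehat f(\xi)\xi$. This function is homogeneous and positive definite, with $\E F=\mu$ and $F(0)\le i+1/2$. As $\widehat f$ is homogeneous, $\E(f-F)^2\le(q-1)v(W)$. Also, $F$ is the average of $f$ on the cosets of $S^\perp$. So \eqref{int}, applied on each coset, gives $\E\|F\|\le\eta$ for any fixed $\eta>2(q-1)v(W)$. We show that $\rho_i=O(\eta)$.

Put $R=4q(i+1)$ and $\nu=\mu+R\eta$. If $\nu\in\Lambda_i$, then $\rho_i\le R\eta$. The same holds if $\nu\ge1$, because $1\in\Lambda_i$ when $i\ge1$, and $\mu\le F(0)\le1/2$ when $i=0$. Otherwise let $n_j=\lfloor q^j\nu\rfloor$, let $\varepsilon_{j+1}=n_{j+1}-qn_j$ be the digits of $\nu$, and let $t$ be least with $\varepsilon_1+\cdots+\varepsilon_t\ge i+1$. Then
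\begin{equation}\label{trunc}
\rho_i\le R\eta+q^{1-t}.
\end{equation}

By adding variables on which $F$ does not depend, we may assume $k\ge t$. We choose $\fq$-subspaces $\{0\}=V_0\subset\cdots\subset V_t$ with $\dim V_j=j$. Given $V_j$, let $F_j(x)=\sum_{y\in V_j}F(x+y)$. This function is homogeneous and positive definite, it has mean $q^j\mu$, and $\E\|F_j\|\le q^j\eta$. It is maximal on $V_j$, so for $j<t$ it attains its minimum at some $x\notin V_j$. Put $V_{j+1}=V_j+\fq x$ and write $F_j(x)=n_j+\theta_j$. Then $\theta_j<1$ and
\begin{equation}\label{step}
F_{j+1}(0)=F_j(0)+(q-1)(n_j+\theta_j).
\end{equation}
If $\theta_j>0$, then $\theta_j(n_j+1-y)\le\|y\|$ for every real $y\ge n_j+\theta_j$. We average this over the values of $F_j$ and obtain, whatever the sign of $\theta_j$,
\[\theta_j\le\frac{q^j\eta}{n_j+1-q^j\mu}=\frac{q^j\eta}{(n_j+1-q^j\nu)+Rq^j\eta}.\]
So $\theta_j\le1/R$ always, and $\theta_j\le2q^j\eta$ when $\varepsilon_{j+1}=0$. At most $i+1$ of $\varepsilon_1,\ldots,\varepsilon_t$ are nonzero. Therefore $(q-1)\sum_{j<t}\theta_j\le1/4+2q^t\eta$.

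We have $F_t(0)\ge q^t\mu\ge n_t-Rq^t\eta$ and $n_t-(q-1)\sum_{j<t}n_j=\varepsilon_1+\cdots+\varepsilon_t$. Summing \eqref{step} now gives
\[i+\tfrac12\ge F(0)\ge i+1-\tfrac14-(R+2)q^t\eta .\]
Hence $q^{-t}\le4(R+2)\eta$, and \eqref{trunc} finishes the proof.
\end{proof}

\section{The nonexistence of flat admissible functions}\label{sec3}

From now on we work with sequences of groups and functions, and we suppress the index. The symbols $O(\cdot)$ and $o(\cdot)$ refer to this index, and $a\gg b$ means $b=O(a)$. The integer $s$ is fixed, and
\[D=400s .\]
We consider the size condition
\begin{equation}\label{size}
v>0\quad\mbox{and}\quad H^{5D}(1+1/v)^D=o(|A|).
\end{equation}
It implies
\begin{equation}\label{basic}
v=O(1),\qquad M_j=O(v)\quad(2\le j\le4D),\qquad\max u_j=O(v)\quad(1\le j\le D).
\end{equation}
Indeed, the first two estimates follow from Lemma \ref{moment} with $\psi=1$ and $\psi=X$. Moreover, $u\le\E|X|\le2v$ by \eqref{int}, and $u_j=u*u_{j-1}\le(M_2M_{2j-2})^{1/2}$ for $j\ge2$.

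\begin{prop}\label{flat}
No sequence of admissible functions on finite abelian groups satisfies both \eqref{size} and
\begin{equation}\label{flatness}
\sum_{\xi\ne0}u_j(\xi)^4=o(v^3)\qquad\mbox{for all }1\le j\le D .
\end{equation}
\end{prop}

\begin{proof}
Assume that there is such a sequence. The \emph{mass} of a tuple $b=(b_1,\ldots,b_j)\in\widehat A^{\,j}$ is $u(b_1)\cdots u(b_j)$. The mass of a set of tuples is the sum of the masses of its members. Tuples of mass zero are ignored; in particular all entries are nonzero. For $I\subseteq[j]$ put $b_I=\sum_{t\in I}b_t$, and call $I$ \emph{proper} if $\emptyset\ne I\ne[j]$. The zero-sum $j$-tuples have mass $M_j$. For proper $I$, those with $b_I=\xi$ have mass
\begin{equation}\label{partial}
u_{|I|}(\xi)\,u_{j-|I|}(\xi).
\end{equation}
A \emph{circuit} is a zero-sum tuple with $b_I\ne0$ for all proper $I$. Let $\kappa_j$ be the mass of the circuits of length $j$. Then $\kappa_1=0$, $\kappa_2=v$, and $0\le\kappa_j\le M_j=O(v)$ for $2\le j\le D$.

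The proof has four parts. Part 1) shows that the $\kappa_j$ act as the cumulants of $X$. Parts 2) and 3) show that they are small for $j\ge3$. Part 4) contradicts integrality.

\smallskip
1). \emph{For $1\le j\le D$,}
\begin{equation}\label{cumulant}
M_j=\sum_{\pi}\prod_{B\in\pi}\kappa_{|B|}+o(v),
\end{equation}
\emph{where $\pi$ runs over the set partitions of $[j]$.}

Every zero-sum tuple splits into circuits, and the sum in \eqref{cumulant} counts it once for each splitting. It suffices to show that the tuples with two given splittings $\pi\ne\pi'$ have mass $o(v)$. For such a tuple $\pi$ has at least two blocks. Also, some $I\in\pi'$ is not a union of blocks of $\pi$, so $\emptyset\ne I\cap B\ne B$ for some $B\in\pi$. The choices of the circuits outside $B$ have mass $O(v)$. They determine $b_{I\cap B}$, which must be nonzero. By \eqref{partial} and \eqref{flatness}, the remaining choices inside $B$ have mass $o(1)$. This proves \eqref{cumulant}.

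\smallskip
2). In this part and the next, fix $j$ with $3\le j\le D$. Put $m=\lfloor D/(j-2)\rfloor$ and $J=m(j-2)$. Then $D/2\le J\le D$ and $mj\le3D$. Define even functions on $\widehat A$ by
\[P=\frac1v\sum_{a=1}^{j-1}u_au_{j-a},\qquad\Phi=\big(P+P^{*2}+\cdots+P^{*m}\big)^{1/2},\]
where $P^{*t}$ is the $t$-fold convolution. By \eqref{basic}, $\sum P=O(1)$ and $\max P=O(v)$. Hence
\begin{equation}\label{Phi1}
\sum\Phi^2=O(1),\qquad\max(u_a*\Phi)=O(\sqrt v)\quad(0\le a\le D),
\end{equation}
where for $a\ge1$ we used the Cauchy--Schwarz inequality and $\sum u_a^2=M_{2a}$. Since $\sum u_a\le H^a$, we have $\sum\sqrt P\le j(H^j/v)^{1/2}$. Together with $\sum\sqrt{P^{*t}}\le(\sum\sqrt P)^t$ this gives $(\sum\Phi)^2=O(H^{3D}(1+1/v)^D)$. So Lemma \ref{moment} with $\widehat\psi=\Phi$, and \eqref{size}, yield
\begin{equation}\label{Phi2}
\sum_\xi u_a(\xi)(\Phi*\Phi)(\xi)=O(1)\qquad(1\le a\le D).
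\end{equation}
Let $U=\max(u_1,\ldots,u_D)$. By \eqref{flatness} we can choose $L\to\infty$ so slowly that $L^8\sum_{\xi\ne0}U(\xi)^4=o(v^3)$.

A \emph{cut} of a circuit $b$ of length $j$ is a partition of $[j]$ into nonempty sets $\{l\}$, $I$, $I'$ such that
\[u(b_l)\le L\,\Phi(b_I)\Phi(b_{I'}).\]
We write it as $(l;I,I')$, and call $l$ a \emph{cut index} and $I,I'$ its \emph{sides}. The claim of this part is an analogue of the fact that a connected graph with at least two vertices has two vertices that are not cut vertices.

\emph{Outside a set of mass $o(v)$, every circuit of length $j$ has two indices that are not cut indices.}

We discard three sets of circuits.

$(a)$. Those with $U(b_I)>v/L^4$ for some proper $I$. By \eqref{partial} their mass is at most $2^jL^8v^{-2}\sum_{\xi\ne0}U(\xi)^4=o(v)$.

$(b)$. Those with $v\,(\Phi*\Phi)(b_i)>L\,u(b_i)$ for some $i$. By \eqref{partial} and \eqref{Phi2} their mass is at most $j(v/L)\sum u_{j-1}\,(\Phi*\Phi)=O(v/L)$.

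$(c)$. Those remaining circuits that have cuts $(l;I,I')$ and $(i;T,T')$ with $i\in I$, $l\in T'$ and $T\cap I'\ne\emptyset$. To estimate their mass, fix the two partitions. A circuit is determined by its entries in $I\cup I'$. By the first cut its mass is at most $Lw_Iw_{I'}$, where
\[w_I=\Phi(b_I)\prod_{t\in I}u(b_t),\qquad w_{I'}=\Phi(b_{I'})\prod_{t\in I'}u(b_t).\]
By \eqref{Phi1}, the sum of $w_I$ over all choices of the entries in $I$ is $O(\sqrt v)$. Fix these entries, and put $x=b_{T\cap I}$ and $y=b_{T\cap I'}$. The second cut says that
\[\Phi(x+y)\,\Phi(x+y+b_i)\ge u(b_i)/L .\]
The sum of the left side over all $y\in\widehat A$ is $(\Phi*\Phi)(b_i)$, which is at most $Lu(b_i)/v$ by $(b)$. So at most $L^2/v$ values of $y$ occur. For each of them, the sum of $w_{I'}$ over the entries in $I'$ with $b_{T\cap I'}=y$ is
\[u_{|T\cap I'|}(y)\,(u_{|I'\setminus T|}*\Phi)(y)=O(v^{3/2}/L^4),\]
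by $(a)$ and \eqref{Phi1}. The mass discarded in $(c)$ is therefore
\[O\big(L\cdot\sqrt v\cdot L^2v^{-1}\cdot v^{3/2}L^{-4}\big)=O(v/L).\]

Now take a circuit that has not been discarded. We show by induction on $|I|$ that every side $I$ of a cut $(l;I,I')$ contains an index that is not a cut index. Pick $i\in I$. If $i$ is not a cut index, we are done. Otherwise there is a cut $(i;T,T')$, labelled so that $l\in T'$. By $(c)$ we have $T\subseteq I\setminus\{i\}$, and the induction hypothesis applies to $T$. So if the circuit has a cut, each of its two sides supplies a suitable index. If it has none, any two indices will do. This proves the claim.

Call a circuit \emph{good} if neither $1$ nor $2$ is a cut index, and let $\kappa^*$ be the mass of the good circuits of length $j$. By symmetry,
\begin{equation}\label{good}
\kappa_j\le\binom j2\kappa^*+o(v).
\end{equation}

\smallskip
3). \emph{We have}
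\begin{equation}\label{small}
\kappa_j/j!\le\big(70^{2-j}+o(1)\big)\,v .
\end{equation}

A \emph{configuration} is a quadruple $(\pi,\gamma,\eta,\eta')$ of the following kind. Here $\pi=(B_1,\ldots,B_m)$ is an ordered partition of $[J]$ into sets of size $j-2$, $\gamma\in\widehat A^{J}$ and $\eta,\eta'\in\widehat A^{m}$. For each $i\in[m]$ the tuple $(\eta_i,\eta_i',(\gamma_t)_{t\in B_i})$ is required to be a good circuit. The mass of a configuration is the product of the masses of its $m$ circuits. The total mass of the configurations is
\[\frac{J!}{((j-2)!)^m}\,(\kappa^*)^m .\]
A configuration is \emph{ambiguous} if it shares the pair $(\gamma,\eta)$ or the pair $(\gamma,\eta')$ with a configuration having a different partition. We first show that the ambiguous configurations have mass $o(v^m)$.

By symmetry it suffices to fix $\pi\ne\tilde\pi$ and to consider the configurations $(\pi,\gamma,\eta,\eta')$ for which some $(\tilde\pi,\gamma,\eta,\tilde\eta)$ is also a configuration. Fix $i$ with $\tilde B_i\not\subseteq B_i$, and put
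\[x=\eta_i+\gamma_{\tilde B_i\cap B_i},\qquad y=\gamma_{\tilde B_i\setminus B_i}.\]
Then $\tilde\eta_i=-(x+y)$. Since $2$ is not a cut index of the $i$-th circuit of the second configuration,
\begin{equation}\label{noncut}
u(x+y)>L\,\Phi(x)\Phi(y).
\end{equation}
In the first configuration, $x$ is the sum over a proper subset of the $i$-th circuit. By \eqref{partial}, the choices of this circuit with a given $x$ have mass at most $vP(x)\le v\Phi(x)^2$. Likewise, $y$ is obtained by adding sums over proper subsets of $t$ other circuits, where $1\le t<m$. So the choices of the other $m-1$ circuits with a given $y$ have mass at most $v^tP^{*t}(y)\kappa_j^{m-1-t}=O(v^{m-1})\Phi(y)^2$. Summing over the pairs $(x,y)$ that satisfy \eqref{noncut}, and using \eqref{Phi2}, we get a mass of at most
\[O(v^m/L)\sum_{x,y}\Phi(x)\Phi(y)u(x+y)=O(v^m/L),\]
as required.

Next define a positive definite function $\psi$ by $\widehat\psi=\big((u^2/v)^{*m}\big)^{1/2}$. Then $\E\psi^2=1$ and $\psi(0)\le(H/\sqrt v)^m$. By Lemma \ref{moment} and \eqref{size},
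\begin{equation}\label{test}
\sum_{\gamma\in\widehat A^J}\ \prod_{t=1}^Ju(\gamma_t)\sum_{z+z'+\gamma_{[J]}=0}\widehat\psi(z)\widehat\psi(z')=\E\,\psi^2X^J\le2s^J+o(1).
\end{equation}
Fix $\gamma$ and $z$, and consider the unambiguous configurations with this $\gamma$ and with $\eta_{[m]}=z$. All of them satisfy $\eta'_{[m]}=z'$, where $z'=-z-\gamma_{[J]}$. Their tuples $\eta$ are pairwise distinct, because $(\pi,\gamma,\eta)$ determines $\eta'$. In the same way their tuples $\eta'$ are pairwise distinct. Summing over these configurations, the Cauchy--Schwarz inequality gives
\[\sum\prod_{i=1}^mu(\eta_i)u(\eta'_i)\le\Big(\sum\prod_{i=1}^mu(\eta_i)^2\Big)^{1/2}\Big(\sum\prod_{i=1}^mu(\eta'_i)^2\Big)^{1/2}\le v^m\,\widehat\psi(z)\widehat\psi(z').\]
By \eqref{test}, the unambiguous configurations have mass at most $(2s^J+o(1))v^m$. Hence
\[\frac{J!}{((j-2)!)^m}\Big(\frac{\kappa^*}{v}\Big)^m\le2s^J+o(1).\]
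Since $J!\ge(J/\ee)^J$, we obtain $\kappa^*/v\le2(j-2)!\,(\ee s/J)^{j-2}+o(1)$. As $\ee s/J\le2\ee/400<1/70$, this and \eqref{good} prove \eqref{small}.

\smallskip
4). Let $Q(z)=\sum_{j=2}^D\kappa_jz^j/j!$. We have $\sum_{a\ge1}(4\pi/70)^a<1/4$. So by \eqref{small}, far enough along the sequence, $|Q(z)-vz^2/2|\le v|z|^2/4$ for $|z|\le4\pi$. In particular,
\[{\rm Re}\,Q(2\pi\ii)\le-9v,\qquad Q(4\pi)\le120v .\]
Write $\exp Q(z)=\sum_{j\ge0}M'_jz^j/j!$. All $M'_j$ are nonnegative, and $M_0'=M_0=1$. By \eqref{cumulant} and the exponential formula, $M_j=M_j'+o(v)$ for $j\le D$. The partitions of $[D]$ into pairs give
\[M'_D\ge(D/2)!\,v^{D/2}\ge\big(Dv/(2\ee)\big)^{D/2},\]
whereas $M_D\le2s^D+o(1)$ by Lemma \ref{moment}. Hence eventually $v\le6s^2/D\le D/10^4$.

Positivity of the coefficients gives
\[\sum_{j\ge D}\frac{M'_j(2\pi)^j}{j!}\le2^{-D}\big(\ee^{Q(4\pi)}-1\big)\le2^{-D}(\ee^{120v}-1).\]
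By Taylor's formula, $\E\,\ee^{2\pi\ii X}$ differs from $\sum_{j<D}M_j(2\pi\ii)^j/j!$ by at most $M_D(2\pi)^D/D!$. Therefore
\[\big|\E\,\ee^{2\pi\ii X}-\ee^{Q(2\pi\ii)}\big|\le2^{1-D}(\ee^{120v}-1)+o(v).\]
But $f$ is integer-valued, so $|\E\,\ee^{2\pi\ii X}|=1$. It follows that
\[9v\,\ee^{-9v}\le1-\ee^{-9v}\le240\cdot2^{-D}v\,\ee^{120v}+o(v).\]
Thus $9\le240\cdot2^{-D}\ee^{129v}+o(1)$. This is impossible for $v\le D/10^4$ and $D\ge400$.
\end{proof}

\section{Lower bounds on the length of general linear codes}\label{sec4}

We can now prove the main theorem.

\begin{thm}\label{main}
For every prime $p$ there is a constant $C=C(p)$ with the following property. For every power $q$ of $p$ and every integer $s\ge1$ there is $c=c(q,s)>0$ such that each $[n,k,d]$ linear code over $\fq$ with $\lceil d/q^{k-1}\rceil=s$ satisfies
\[(q-1)\big(n-g(k,d)\big)+\sigma\ \ge\ c\,\big(q^k\rho_0\rho_1\cdots\rho_s\big)^{1/(Cs)} .\]
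Here $\sigma\le(q-1)k$ is the digit sum of $\mu=s-d/q^{k-1}$, and $\rho_i$ is the distance from $\mu$ to $\Lambda_i$.
\end{thm}

\begin{proof}
Put $a=3C_1$, with $C_1$ from Lemma \ref{zoom}, and $C=400(5+a)+4a$. Fix $q$ and $s$, and suppose that no $c>0$ works. Deleting zero coordinates only decreases the left side. So Lemma \ref{code} gives a sequence of homogeneous admissible functions $f$ on spaces $\fq^k$, with means $\mu$, such that all $\rho_i$ are positive and $f(0)^{Cs}=o(q^k\rho_0\cdots\rho_s)$. As $f(0)\ge\mu>0$ is an integer, $H\le(s+2)f(0)$. Hence
\[\omega:=\big(q^k\rho_0\cdots\rho_s/H^{Cs}\big)^{1/(2s+3)}\to\infty .\]
We pass to subsequences freely. For $0\le i\le s+1$ we shall construct additive subgroups $W_i$ of $\fq^k$ with
\begin{equation}\label{goal}
\liminf\E_{W_i}f\ge i,\qquad|W_i|\ge q^k\rho_0\cdots\rho_{i-1}\,(\omega H^a)^{-2i}.
\end{equation}

Call a subgroup $W$ \emph{large} if $|W|\ge q^k\rho_0\cdots\rho_s(\omega H^a)^{-2s-2}$. Since $\rho_i\le1$, every subgroup used below is large. By the choice of $C$, a large subgroup satisfies $|W|\ge\omega H^{(5+a)D}$. This has three consequences.
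\begin{itemize}
\item We have $\E_Wf\le s+H/|W|=s+o(1)$. So \eqref{goal} for $i=s+1$ is the contradiction we are seeking.
\item By Lemma \ref{moment}, the moments and central moments of $f|_W$ of order at most $2D$ are bounded in terms of $s$.
\item If $v(W)\gg H^{-a}$, then $f|_W$ satisfies \eqref{size}.
\end{itemize}
Take $W_0=\fq^k$, and suppose that $W_i$ has been found for some $i\le s$. We obtain $W_{i+1}$ in two steps.

\smallskip
1). \emph{There are subgroups $W^*\subseteq W_i$ with $|W^*|\gg\rho_iH^{-2a}|W_i|$ and $\E_{W^*}(f-i)^2\gg1$.}

If $\E_{W_i}(f-i)^2$ does not tend to $0$, take $W^*=W_i$. Otherwise $\E_{W_i}f\to i$ and $v_0:=v(W_i)\to0$. By Lemma \ref{robust}, $v_0\gg\rho_i>0$. On $W_i$, the function $Z=f-i$ satisfies $v_0\le\E Z^2\le2v_0$ and $|Z|\le\sum|\widehat Z|\le H$. H\"older's inequality gives
\[\sum|\widehat Z|^4\ge\Big(\sum|\widehat Z|^2\Big)^3\Big/\Big(\sum|\widehat Z|\Big)^2\ge v_0^3/H^2 .\]
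So Lemma \ref{zoom} applies with $K=H^3$. It gives $W'\subseteq W_i$ with $|W'|\gg\rho_iH^{-a}|W_i|$ and
\[v(W')+(\E_{W'}f-\E_{W_i}f)^2=\E_{W'}(f-\E_{W_i}f)^2\ge H^{-a}.\]
If $\E_{W'}(f-i)^2$ does not tend to $0$, take $W^*=W'$. Otherwise $v(W')\to0$, and $|\E_{W'}f-\E_{W_i}f|\le2v(W')+2v_0$ by \eqref{int}. Hence $\max\{v_0,v(W')\}\gg H^{-a}$.

Let $W$ be the one of $W_i$ and $W'$ with the larger variance, and use the notation \eqref{notation} for $f|_W$. Then $v\to0$, $\E_Wf\to i$ and $v\gg H^{-a}$, so \eqref{size} holds. By Proposition \ref{flat}, along a subsequence there is a fixed $j\le D$ with $\sum_{\xi\ne0}u_j(\xi)^4\gg v^3$. The function
\[Z=X^j-(i-\E_Wf)^j\]
vanishes wherever $f=i$, and $\widehat Z(\xi)=u_j(\xi)$ for $\xi\ne0$. By \eqref{int} and \eqref{basic}, both $\E Z^2$ and $\E Z^4$ are $O(v)$. So Lemma \ref{zoom} applies again, now with bounded $K$. It gives $W^*\subseteq W$ with $|W^*|\gg H^{-a}|W|$ and $\E_{W^*}X^2\gg1$. Since $\E_Wf\to i$, this subgroup is as required.

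\smallskip
2). \emph{There are subgroups $W_{i+1}$ of index at most $\omega$ in $W^*$ with $\liminf\E_{W_{i+1}}f\ge i+1$.}

Let $\theta=(\log\omega)^{-1/2}$ and start with $W=W^*$. Suppose that, for some $j\le D$, the restriction $f^j|_W$ has a Fourier coefficient at least $\theta$ at a nontrivial character. Then replace $W$ by the kernel of that character, which has index $p$. This increases $\E_Wf^j$ by at least $\theta$, and by \eqref{mono} it decreases no other moment. The sum $\sum_{j\le D}\E_Wf^j$ stays bounded while the index in $W^*$ is at most $\omega$. So the process stops after $O(1/\theta)=o(\log\omega)$ steps, at a subgroup $W_{i+1}$ of index at most $\omega$.

Use the notation \eqref{notation} for the restriction of $f$ to $W_{i+1}$. For $j\le D$, the function $X^j$ is a polynomial in $f$ with bounded coefficients. Hence $u_j(\xi)=O(\theta)$ for $\xi\ne0$, and
\[\sum_{\xi\ne0}u_j(\xi)^4=O(\theta^2M_{2j})=o(1).\]
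If $v\gg1$ along a subsequence, this contradicts Proposition \ref{flat}. So $v\to0$. By \eqref{mono} and \eqref{int}, we may then assume that $\E_{W_{i+1}}f$ tends to an integer $i'\ge i$.

Suppose that $i'=i$. Then $\E_{W^*}f\to i$ by \eqref{mono}. The function $Y=f-\E_{W^*}f$ is positive definite on $W^*$, so
\[\E_{W^*}Y^2\le\E_{W_{i+1}}Y^2\to0 .\]
This contradicts 1). Hence $i'\ge i+1$.

Finally, $|W_{i+1}|\gg\rho_iH^{-2a}\omega^{-1}|W_i|$. As $\omega\to\infty$, this gives \eqref{goal} for $i+1$, and the theorem follows.
\end{proof}

\begin{remark}
The right side in Theorem \ref{main} vanishes exactly when $\sigma\le s$, which is the first alternative in \eqref{belov}. The constant $C$ depends on $p$ only through Lemma \ref{pfr}. We have not tried to optimize $C$, and the proof does not give an explicit value of $c$.
\end{remark}

Over large fields, homogeneity alone forces \eqref{flatness}. This gives an absolute constant in the exponent.

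\begin{thm}\label{largeq}
Fix $s\ge1$, $k>4000s$ and $0<\rho<1/2$. For all sufficiently large prime powers $q$, and all $d$ with $s-1+\rho\le d/q^{k-1}\le s-\rho$,
\[\delta(k,d)\ge q^{k/(2000s)-2}.\]
\end{thm}
\begin{proof}
Otherwise there are counterexamples with $q\to\infty$. Apply Lemma \ref{code} to codes of length $n_q(k,d)$. Then $f(0)\le qk+q^{k/(5D)-1}$, so $H^{5D}=o(q^k)$. By \eqref{int} we have $v\ge\rho/2$. Thus \eqref{size} and \eqref{basic} hold. Each $u_j$ is homogeneous, so $(q-1)u_j(\xi)^2\le M_{2j}$ for $\xi\ne0$. Hence $\sum_{\xi\ne0}u_j(\xi)^4\le M_{2j}^2/(q-1)=o(v^3)$ for $j\le D$, contrary to Proposition \ref{flat}.
\end{proof}

\section{The order of magnitude of the Griesmer defect}\label{sec5}

We now compare Theorem \ref{main} with codes obtained by deleting intersecting subspaces. The constructions are standard. Part 1) below uses the subspaces of \cite{BLS} and treats their overlaps as in \cite{HLL,Hu}. Part 2) uses a Reed--Solomon code.

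\begin{prop}\label{upper}
Let the notation be as in \eqref{digits} and \eqref{belov}, and put $t=\lceil k/(s+1)\rceil$.
\begin{enumerate}
\item[1)] If \eqref{belov} holds, then $\delta(k,d)=0$. If $\sigma>s$, then $\delta(k,d)\le q^{\beta+s+1}$.
\item[2)] If $(1-\mu)q^t\ge(q-1)k$, then $\delta(k,d)\le q^t/(q-1)\le2q^{k/(s+1)}$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $U_1,\ldots,U_h$ be nonzero subspaces of $\fq^k$ with $\sum|U_i|=\mu q^k$. For a point $P$ of $\PG(k-1,q)$, let $N(P)$ be the number of $U_i$ that contain $P$. Take $P$ as a column $\max\{s-N(P),0\}$ times. At least $sq^{k-1}-\sum|U_i|/q=d$ columns lie outside any hyperplane. So the code has dimension $k$ and minimum distance at least $d$. Counting columns and using \eqref{gformula}, we get
\begin{equation}\label{length}
\delta(k,d)\le\frac{h-\sigma}{q-1}+\sum_P\max\{N(P)-s,0\}\le\frac{h-\sigma}{q-1}+\sum_P\binom{N(P)}{s+1}.
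\end{equation}

1). Identify $\fq^k$ with the polynomials of degree less than $k$. There are at least $q-1$ monic irreducible polynomials of each positive degree. Choose distinct ones of degrees $c_1,\ldots,c_\sigma$, and let $U_i$ consist of the multiples of the $i$-th. Then $h=\sigma$, and $\bigcap_{i\in I}U_i$ has dimension $\max\{k-\sum_{i\in I}c_i,0\}$. So the last sum in \eqref{length} vanishes under \eqref{belov}. For $\sigma>s$ it is at most
\[q^k\sum_{|I|=s+1}\ \prod_{i\in I}q^{-c_i}\le q^k\prod_{l=1}^{s+1}\ \sum_{i\ge l}q^{-c_i}\le q^k\prod_{l=1}^{s+1}q^{1-c_l}=q^{\beta+s+1}.\]

2). We may assume $\mu>0$, so that $t<k$. Write $\mu$ as the sum of $\lfloor q^t\mu\rfloor$ terms $q^{-t}$ and the terms $q^{-c_i}$ with $c_i>t$. The number of terms is $h\le q^t\mu+(q-1)k\le q^t$. Since $k\le t(s+1)$, we can embed $\fq^k$ in the space of polynomials of degree at most $s$ over ${\mathbb F}_{q^t}$. Choose distinct $\alpha_1,\ldots,\alpha_h\in{\mathbb F}_{q^t}$. The elements of $\fq^k$ vanishing at $\alpha_i$ form a subspace of codimension at most $t$. It contains a subspace $U_i$ for which $|U_i|/q^k$ is the $i$-th term. Any $s+1$ of the $U_i$ intersect trivially, so \eqref{length} gives the claim.
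\end{proof}

The first consequence is the converse to Belov's condition.

\begin{cor}\label{converse}
Fix $q$ and $s$. Suppose that $\sigma>s$, and that the base-$q$ expansion of $\mu$ has at most $r$ consecutive digits equal to $q-1$. Then, for some $c'=c'(q,s)>0$,
\[c'\,q^{(\beta-(s+1)r)/(Cs)}-k\ \le\ \delta(k,d)\ \le\ q^{\beta+s+1}.\]
In particular, a Griesmer code exists if $\beta\le0$, and it exists only if $\beta\le(s+1)r+Cs\log_q(k/c')$.
\end{cor}
\begin{proof}
Let $0\le i\le s$, and let $\nu\in\Lambda_i\cap[0,1]$ be nearest to $\mu$. The digit sum of $\nu$ is at most $i$. So the terminating expansions of $\mu$ and $\nu$ first differ at a position $j\le c_{i+1}$, where position $0$ is the integer part. Neither expansion has $r+s+1$ consecutive digits $q-1$. Hence the digits of the smaller number after position $j$ contribute at most $q^{-j}(1-q^{-r-s-1})$. It follows that $\rho_i\ge q^{-c_{i+1}-r-s-1}$. Now use Theorem \ref{main} and Proposition \ref{upper}.
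\end{proof}

\begin{cor}\label{almost}
Fix $q$ and $s$. Apart from a proportion that is exponentially small in $k$, all integers $d$ with $(s-1)q^{k-1}<d\le sq^{k-1}$ satisfy
\[q^{k/(3Cs)}\le\delta(k,d)\le2q^{k/(s+1)} .\]
\end{cor}
\begin{proof}
Let $l=\lfloor k/(2s+2)\rfloor$. By dropping the terms smaller than $q^{-l}$, we see that $\Lambda_s$ is covered by $(l+2)^s$ intervals of length $sq^{-l}$. So $\rho_s\ge q^{-l}$ outside a proportion $O(k^sq^{-l})$ of the values of $d$. For these values $q^k\rho_0\cdots\rho_s\ge q^{k/2}$, and Theorem \ref{main} gives the lower bound for large $k$. The hypothesis of Proposition \ref{upper}, part 2), fails only for a proportion $O(kq^{-k/(s+1)})$.
\end{proof}

\begin{cor}\label{dichotomy}
Fix $q$ and a real number $\lambda>0$. Put $s=\lceil\lambda\rceil$ and $d_k=\lceil\lambda q^{k-1}\rceil$.
\begin{enumerate}
\item[1)] If $s-\lambda\in\Lambda_s$, then $\delta(k,d_k)=0$ for all large $k$.
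\item[2)] If $s-\lambda\notin\Lambda_s$, then
\[\frac1{Cs}\le\liminf_{k\to\infty}\frac{\log_q\delta(k,d_k)}k\le\limsup_{k\to\infty}\frac{\log_q\delta(k,d_k)}k\le\frac1{s+1}.\]
\end{enumerate}
\end{cor}
\begin{proof}
In case 1), for large $k$ we have $\mu=s-\lambda$ and $\sigma\le s$. In case 2), $\mu$ tends to $s-\lambda<1$. Since $\Lambda_s$ is compact, $\rho_0,\ldots,\rho_s$ stay bounded away from $0$ for large $k$. Apply Theorem \ref{main} and Proposition \ref{upper}.
\end{proof}

\begin{remark}\label{remq}
In the setting of Theorem \ref{largeq}, part 2) of Proposition \ref{upper} applies for large $q$. Hence $q^{k/(2000s)-2}\le\delta(k,d)\le2q^{k/(s+1)}$. On the other hand, $\delta(k,d)=0$ whenever $s\ge k-1$, by \eqref{belov}. So over large fields Theorem \ref{largeq} covers the range of $s$ in which the defect can be positive, up to a constant factor.
\end{remark}

\begin{example}
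Let $q=2$ and $1<\lambda\le2$. By Corollary \ref{dichotomy}, the defect $\delta(k,d_k)$ is eventually zero if $2-\lambda$ is a sum of at most two powers of $2$, for instance if $\lambda=5/4$. For every other $\lambda$, such as $9/8$ or $5/3$, it lies between $2^{k/(3C)}$ and $2^{k/3+1}$ for large $k$.
\end{example}

\begin{example}
Let $A_1\cup A_2=[k]$ with $1\le|A_1|<|A_2|<k$, and let $d=q^{k-1}-q^{|A_1|-1}-q^{|A_2|-1}$. Then $s=1$, $\sigma=2$ and $\beta=|A_1\cap A_2|$. The code of \cite[Theorem 3]{Hu}, built from the simplicial complex with maximal supports $A_1$ and $A_2$, has defect $(q^\beta-1)/(q-1)$. Here $\rho_0\ge q^{-c_1}$ and $\rho_1=q^{-c_2}$, so Theorem \ref{main} gives
\[\frac{c\,q^{\beta/C}-2}{q-1}\le\delta(k,d)\le\frac{q^\beta-1}{q-1}.\]
Thus, uniformly in $k$, every linear code with this dimension and minimum distance has defect exponential in $|A_1\cap A_2|$.
\end{example}

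\section{A comparison with earlier results}\label{sec6}

The closest earlier work, and the ideas that we borrow, are as follows.
\begin{itemize}
\item The constructions in \cite{SS,BLS,HLL,Hu,WCW} give upper bounds on $\delta(k,d)$. Helleseth \cite{He} classified the binary Griesmer codes with $d\le2^{k-1}$, and the theory of minihypers \cite{Ha} gives classifications for other parameters. These results are exact, but they concern defect zero. Corollary \ref{converse} is less precise near $\beta=0$. In return it holds for every $q$ and $s$, and it measures how large the defect must be.

\item For a projective code we have $s=1$, and the function $f$ of Lemma \ref{code} takes only the values $0$ and $1$ away from the origin. It then defines a Cayley graph with least eigenvalue $-f(0)$. Jin, Milojevi\'c, Tomon and Zhang \cite{JMTZ} proved that, for $\gamma<1/4$, a large graph on $N$ vertices with least eigenvalue at least $-N^\gamma$ is close to a disjoint union of cliques. They also found large cliques in sparse graphs; see \cite{Yip} for later work. For projective codes, such results give bounds of the same nature as ours with much better exponents. The argument in \cite{JMTZ} rests on the identity $y^2=y$ for the matrix entries. Bedert's work on Chowla's cosine problem \cite{Be} allows coefficients from a fixed finite set, in the group $\Z$. For a general linear code, $f$ has no such bounded set of values. Proposition \ref{flat} needs only the one-sided bound $f\le s$, and it loses only a factor linear in $s$.

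\item Passing to subgroups by a Freiman-type theorem, in order to analyse an integer-valued function with small Fourier $\ell^1$-norm, is the strategy of Green and Sanders \cite{GS}. Testing a code against the square of a positive definite function is familiar from linear programming bounds, for example in \cite{NS}. The description of cumulants by connected configurations is classical. To our knowledge, the cumulant estimate \eqref{small} and its use with integrality are new.
\end{itemize}

\section{Concluding remarks}\label{sec7}

We have obtained the following results on the optimal length $n_q(k,d)$.
\begin{itemize}
\item A lower bound for all linear codes shows that a failure of Belov's condition forces an exponential Griesmer defect (Theorem \ref{main} and Corollary \ref{converse}).
\item For fixed $q$ and $s$ and almost all $d$, the smallest defect is $q^{\Theta(k/s)}$. Complements of unions of subspaces achieve this order (Corollary \ref{almost}). The same order holds over large fields when $k/s$ is large and $d/q^{k-1}$ stays away from the integers (Remark \ref{remq}).
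\item For every fixed ratio $d/q^{k-1}$, we have decided whether the defect is eventually zero or exponential. No intermediate growth occurs (Corollary \ref{dichotomy}).
\end{itemize}

We have not determined the exact exponent in Corollary \ref{dichotomy}. It would be interesting to know whether it equals $1/(s+1)$ for large $s$. Corollary \ref{converse} also leaves open the distances for which $\mu$ has a run of digits $q-1$ of length comparable to $\beta/s$. Finally, Theorem \ref{largeq} says nothing about small dimensions, in particular about the case $k=3$ considered in \cite{LR}.

\begin{thebibliography}{99}
\bibitem{BM} L. D. Baumert and R. J. McEliece, ``A note on the Griesmer bound,'' \emph{IEEE Trans. Inf. Theory}, vol. 19, pp. 134--135, 1973.
\bibitem{Be} B. Bedert, ``Polynomial bounds for the Chowla cosine problem,'' arXiv:2509.05260.
\bibitem{BLS} B. I. Belov, V. N. Logachev and V. P. Sandimirov, ``Construction of a class of linear binary codes achieving the Varshamov--Griesmer bound,'' \emph{Probl. Inf. Transm.}, vol. 10, pp. 211--217, 1974.
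\bibitem{GGMT1} W. T. Gowers, B. Green, F. Manners and T. Tao, ``On a conjecture of Marton,'' \emph{Ann. of Math.}, vol. 201, pp. 515--549, 2025.
\bibitem{GGMT2} W. T. Gowers, B. Green, F. Manners and T. Tao, ``Marton's conjecture in abelian groups with bounded torsion,'' arXiv:2404.02244.
\bibitem{GS} B. Green and T. Sanders, ``Boolean functions with small spectral norm,'' \emph{Geom. Funct. Anal.}, vol. 18, pp. 144--162, 2008.
\bibitem{Gr} J. H. Griesmer, ``A bound for error-correcting codes,'' \emph{IBM J. Res. Develop.}, vol. 4, pp. 532--542, 1960.
\bibitem{Ha} N. Hamada, ``A characterization of some $[n,k,d;q]$-codes meeting the Griesmer bound using a minihyper in a finite projective geometry,'' \emph{Discrete Math.}, vol. 116, pp. 229--268, 1993.
\bibitem{He} T. Helleseth, ``A characterization of codes meeting the Griesmer bound,'' \emph{Inform. Control}, vol. 50, pp. 128--159, 1981.
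\bibitem{Hi} R. Hill, ``Optimal linear codes,'' in \emph{Cryptography and Coding II}, C. Mitchell, Ed. Oxford Univ. Press, 1992.
\bibitem{Hu} Z. Hu, Y. Xu, N. Li, X. Zeng, L. Wang and X. Tang, ``New constructions of optimal linear codes from simplicial complexes,'' arXiv preprint, May 2023.
\bibitem{HLL} J. Y. Hyun, J. Lee and Y. Lee, ``Infinite families of optimal linear codes constructed from simplicial complexes,'' \emph{IEEE Trans. Inf. Theory}, vol. 66, pp. 6762--6773, 2020.
\bibitem{JMTZ} Z. Jin, A. Milojevi\'c, I. Tomon and S. Zhang, ``From small eigenvalues to large cuts, and Chowla's cosine problem,'' arXiv:2509.03490.
\bibitem{LR} I. Landjev and A. Rousseva, ``Linear codes close to the Griesmer bound and the related geometric structures,'' \emph{Des. Codes Cryptogr.}, vol. 87, pp. 841--854, 2019.
\bibitem{NS} M. Navon and A. Samorodnitsky, ``Linear programming bounds for codes via a covering argument,'' \emph{Discrete Comput. Geom.}, vol. 41, pp. 199--207, 2009.
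\bibitem{SS} G. Solomon and J. J. Stiffler, ``Algebraically punctured cyclic codes,'' \emph{Inform. Control}, vol. 8, pp. 170--179, 1965.
\bibitem{TV} T. Tao and V. H. Vu, \emph{Additive Combinatorics}. Cambridge Univ. Press, 2006.
\bibitem{WCW} Y. Wang, H. Chen and X. Wu, ``Optimal codes with positive Griesmer defects, related optimal and almost optimal LRC codes,'' arXiv:2605.11431.
\bibitem{Yip} F. Yip, ``Lower bounds for the magnitude of the minimum eigenvalue of graphs with applications to MaxCut and Chowla's cosine problem,'' arXiv:2610.01657.
\end{thebibliography}

\end{document}
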